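\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bd}{\partial_{\textnormal{e}}}
\newcommand{\ext}{\partial^{\textnormal{ext}}_{\textnormal{e}}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the boundary bounds in\\ first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B(t)$ be the ball of radius $t$ in first-passage percolation on $\Z^d$, and suppose that the edges of weight zero are subcritical. Damron, Hanson and Lam proved that at most times, the exterior boundary of $B(t)$ has $O(t^{d-1})$ edges and the full boundary has $O(t^{d-1}\E[Y\wedge t])$ edges, where $Y$ is the minimum of $2d$ independent weights. We give a short proof of their theorem under the same hypothesis. Both bounds follow from one application of Chebyshev's inequality and a parity property of edge boundaries. The only results quoted are Kesten's bound on the speed of growth and the existence of a supercritical phase in bond percolation.
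\end{abstract}

\section{Introduction}

This paper concerns the boundary of a large ball in first-passage percolation (FPP). Fix $d\geq 2$, and give the nearest-neighbor edges $e\in\mathcal{E}^d$ of $\Z^d$ i.i.d.\ weights $t_e$ with values in $[0,\infty)$. The passage time $T(\gamma)$ of a lattice path $\gamma$ is the sum of the weights along it, and $T(x,y)$ is the infimum of $T(\gamma)$ over paths from $x$ to $y$. The ball of radius $t\geq 0$ is
\[
B(t)=\{x\in\Z^d: T(0,x)\leq t\}.
\]
Its boundary can be measured with or without its holes.

\begin{df}
For $V\subseteq\Z^d$, the edge boundary $\bd V$ consists of the edges with exactly one endpoint in $V$. The edge exterior boundary $\ext V$ consists of those edges of $\bd V$ whose endpoint outside $V$ begins an infinite self-avoiding path disjoint from $V$.
\end{df}

Let $p_c$ be the critical probability of bond percolation on $\Z^d$. When $\prob(t_e=0)<p_c$, the shape theorems \cite{CD,Kesten} show that $B(t)$ has order $t^d$ vertices, so isoperimetry forces at least order $t^{d-1}$ boundary edges. Upper bounds are less immediate. Bouch \cite{Bouch} obtained one for the expected perimeter in the Eden model, with an exponent larger than the isoperimetric one. Damron, Hanson and Lam \cite{DHL} then showed that for every such weight distribution, the exterior boundary has order $t^{d-1}$ at most times. They also bounded the full boundary, which heavy tails can make much larger by creating holes. The holes have since been studied in \cite{DGLS,MRS}.

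Our purpose is to simplify the proof of these two upper bounds, which form the main theorem of \cite{DHL}. We know of no proof other than the original one. The other results of \cite{DHL}, a lower bound and a bound under a curvature assumption, are not reproved here.

We write $\#V$ for cardinality, $\Leb$ for Lebesgue measure on the line, and $a\wedge b$ for $\min\{a,b\}$. Constants depend only on $d$ and the law of $t_e$.

\subsection{Main result}

Let $Y$ be the minimum of $2d$ independent copies of $t_e$. Following \cite{DHL}, for $a,t>0$ we call the elements of
\begin{align*}
R_t(a)&=\{s\in[0,t]:\#\bd B(s)\geq as^{d-1}\E[Y\wedge s]\},\\
R^{\textnormal{ext}}_t(a)&=\{s\in[0,t]:\#\ext B(s)\geq as^{d-1}\}
\end{align*}
rough times. The next statement is \cite[Theorem~1.2]{DHL}. It requires no moment condition.

\begin{thm}[Damron--Hanson--Lam]\label{thm:main}
If $\prob(t_e=0)<p_c$, then there is a constant $C$ such that almost surely, for every $a>0$,
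\[
\textnormal{(a)}\quad \limsup_{t\to\infty}\frac{\Leb(R_t(a))}{t}\leq\frac{C}{a},
\qquad\qquad
\textnormal{(b)}\quad \limsup_{t\to\infty}\frac{\Leb(R^{\textnormal{ext}}_t(a))}{t}\leq\frac{C}{a}.
\]
\end{thm}

\subsection{Sketch of proof}

The starting point, which we take from \cite{DHL}, is to integrate the size of the boundary over time and ask how long each edge stays on it. An edge $e$ stays for time at most $t_e$, but this is too crude when the weights have heavy tails.

The original proof overcomes this in two different ways. For (a), it joins the endpoints of $e$ by $2d$ disjoint paths and compares their minimal passage time with $Y$ by a lemma of Cox and Durrett. It then splits the sum over edges into sublattices and proves a law of large numbers for truncated variables using Bernstein's inequality. For (b), it quotes the $*$-connectivity of the exterior vertex boundary, enumerates the contours around the origin, and proves a large deviation bound showing that no large contour has too many heavy edges.

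We replace these steps by timing several edges at once. \emph{A set of edges can lie on the boundary only for as long as its smallest weight.} It is therefore enough to attach to each boundary edge a list of nearby edges that are on the boundary at the same moment.
\begin{itemize}
\item For (a), each boundary edge belongs to a connected list of $2d$ boundary edges. The smallest weight in a fixed such list has exactly the law of $Y$.
\item For (b), each exterior boundary edge is joined to a light edge by a chain of heavy boundary edges. The smallest weight in such a chain is bounded, and long heavy chains are rare.
\end{itemize}
Both geometric facts come from Lemma~\ref{lem:parity}. Disjoint lists involve independent weights, so a single variance bound (Proposition~\ref{prop:lists}) handles both cases.

Two further ideas are due to \cite{DHL}: using light edges to control the exterior boundary, and passing from time integrals to rough times by Markov's inequality on dyadic intervals. Lemma~\ref{lem:parity} is a version of the known argument that cutsets are connected when short cycles generate all cycles, due to Babson and Benjamini \cite{BB} and made elementary by Tim\'ar \cite{T07,T13}. We prove it in full. The estimate for heavy chains is the usual path count showing that $p_c>0$.

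\section{Preliminary results}

From now on we assume $\prob(t_e=0)<p_c$. We quote two classical results.

\begin{thm}[{\cite[Theorems~1.10 and 1.11]{Grimmett}}]\label{thm:pc}
One has $p_c<1$. If edges are open independently with probability $p>p_c$, then almost surely there is an infinite self-avoiding open path.
\end{thm}

\begin{thm}[{Kesten \cite[Proposition~5.8]{Kesten}}]\label{thm:kesten}
There are $c,c_1,c_2>0$ such that for each $n\geq 1$, with probability at least $1-c_1e^{-c_2n}$, every self-avoiding path from $0$ with at least $n$ edges has passage time at least $cn$.
\end{thm}

Theorem~\ref{thm:kesten} serves only to show that the ball grows at most linearly, a fact that \cite{DHL} also takes from the literature. By the Borel--Cantelli lemma, almost surely $T(0,x)\geq c\|x\|_1$ for all but finitely many $x$. Let $E_t$ be the set of edges with an endpoint in $[-2t/c,2t/c]^d$, and fix $C_0$ such that $\#E_t\leq C_0t^d$ for $t\geq1$. Then almost surely every ball is finite, and for all large $t$,
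\begin{equation}\label{eq:growth}
\bd B(s)\subseteq E_t\quad\text{for every } s\leq 2t.
\end{equation}
Every ball is also connected. Indeed, if $x\in B(s)$, then only finitely many self-avoiding paths from $0$ to $x$ have passage time at most $s+1$, since they all lie in $B(s+1)$. One of them attains $T(0,x)$, and it lies in $B(s)$.

We turn to the geometric lemma. Call two distinct edges \emph{linked} if they are sides of a common unit square. This makes $\mathcal{E}^d$ into a graph of degree $D=6(d-1)$. For sets of edges, the words ``connected'' and ``component'' refer to this graph.

\begin{lem}[Parity lemma]\label{lem:parity}
Let $V\subseteq\Z^d$ be finite and let $K$ be a component of $\bd V$. Then $K=\bd W$ for some finite nonempty $W\subseteq\Z^d$. Moreover:
\begin{enumerate}
\item[(i)] $\#K\geq 2d$;
\item[(ii)] if $V$ is connected and $K$ contains an edge of $\ext V$, then $V\subseteq W$.
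\end{enumerate}
\end{lem}

\begin{proof}
A unit square has an even number of sides in $\bd V$, and either all or none of these are in $K$. So it has an even number of sides in $K$.

Define the parity of a finite path to be the parity of the number of its steps that use an edge of $K$. Interchanging two consecutive steps preserves the parity. For perpendicular steps, it replaces two sides of a unit square by the other two. For opposite steps, it replaces one twice-traversed edge by another. By such interchanges, the steps of any closed path can be arranged in consecutive pairs $v,-v$. Hence closed paths are even, and the parity of a path depends only on its endpoints.

Take a box containing $K$ and a vertex $z$ outside it, and let $W$ be the set of vertices joined to $z$ by odd paths. An edge has exactly one endpoint in $W$ if and only if it is in $K$, so $K=\bd W$ and $W\neq\emptyset$. Since $d\geq2$, the complement of the box is connected. Thus $W$ lies in the box and is finite.

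For (i), the $2d$ coordinate half-lines from a vertex of $W$ are edge-disjoint, and each of them leaves $W$. For (ii), let $\{x,y\}\in K\cap\ext V$ with $x\in V$. There is an infinite self-avoiding path from $y$ that misses $V$, and so uses no edge of $\bd W\subseteq\bd V$. As $W$ is finite, $y\notin W$, and therefore $x\in W$. Paths within $V$ also use no edge of $\bd W$, so $V\subseteq W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Lists of boundary edges}

A \emph{list} is a finite nonempty sequence of distinct edges. When using set notation, we identify a list with the set of its entries. For a list $A$, put $Y_A=\min_{e\in A}t_e$.

An edge $e=\{x,y\}$ with $T(0,x)\leq T(0,y)$ belongs to $\bd B(s)$ exactly when $T(0,x)\leq s<T(0,y)$. This interval has length at most $t_e$. Applying this to the entry of $A$ with the smallest weight gives
\begin{equation}\label{eq:lifetime}
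\Leb\{s\geq 0: A\subseteq\bd B(s)\}\leq Y_A.
\end{equation}

Call a random family $\A$ of lists \emph{local} if, for each list $A$, the event $\{A\in\A\}$ is determined by the weights $(t_e)_{e\in A}$. For such a family, set
\[
N(s)=\#\{A\in\A: A\subseteq\bd B(s)\},\qquad
m_A(t)=\E\big[(Y_A\wedge t)\mathbf{1}_{\{A\in\A\}}\big].
\]

\begin{prop}\label{prop:lists}
Let $\A$ be local, let $\psi:[1,\infty)\to(0,\infty)$ be nondecreasing, and let $\kappa>0$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_{A\ni e}\sqrt{m_A(t)}\leq\kappa\sqrt{\psi(t)}\quad\text{for all } e\in\mathcal{E}^d \text{ and } t\geq1,
\end{equation}
where the sum is over all lists containing $e$. Then almost surely, for every $a>0$,
\[
\limsup_{u\to\infty}\frac1u\Leb\{s\in[1,u]:N(s)\geq as^{d-1}\psi(s)\}\leq\frac{4C_0\kappa^2}{a}.
\]
\end{prop}

\begin{proof}
Fix $t\geq1$, abbreviate $m_A=m_A(t)$, and define
\[
X_A=(Y_A\wedge t)\mathbf{1}_{\{A\in\A\}},\qquad Z_t=\sum_{A\subseteq E_t}X_A,\qquad \mu_t=C_0\kappa^2t^d\psi(t).
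\]
By \eqref{eq:hyp},
\begin{equation}\label{eq:pairs}
\sum_{\substack{A,A'\subseteq E_t\\ A\cap A'\neq\emptyset}}\sqrt{m_Am_{A'}}
\;\leq\;\sum_{e\in E_t}\Big(\sum_{A\ni e}\sqrt{m_A}\Big)^2\;\leq\;\mu_t.
\end{equation}
The terms with $A=A'$ show that $\E Z_t\leq\mu_t$. If $A$ and $A'$ are disjoint, then $X_A$ and $X_{A'}$ are independent. Otherwise, the Cauchy--Schwarz inequality and $X_A^2\leq tX_A$ give $\Cov(X_A,X_{A'})\leq t\sqrt{m_Am_{A'}}$. So \eqref{eq:pairs} also shows that $\Var Z_t\leq t\mu_t$. By Chebyshev's inequality,
\[
\prob(Z_t>2\mu_t)\leq\frac{t}{\mu_t}\leq\frac{t^{1-d}}{C_0\kappa^2\psi(1)}.
\]
Since $d\geq2$, this is summable along $t=2^k$. The Borel--Cantelli lemma, \eqref{eq:growth} and \eqref{eq:lifetime} now imply that almost surely, for all large $t$ of this form,
\[
\int_t^{2t}N(s)\,\textnormal{d}s
=\sum_{A\in\A,\ A\subseteq E_t}\Leb\{s\in[t,2t]:A\subseteq\bd B(s)\}\leq Z_t\leq2\mu_t.
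\]
For these $t$ and any $a>0$, Markov's inequality gives
\[
\Leb\{s\in[t,2t]:N(s)\geq as^{d-1}\psi(s)\}\leq\frac{2\mu_t}{at^{d-1}\psi(t)}=\frac{2C_0\kappa^2}{a}\,t.
\]
The intervals $[2^k,2^{k+1}]$ with $1\leq 2^k\leq u$ cover $[1,u]$, and their lengths add up to at most $2u$. Summing over them proves the proposition, as the finitely many exceptional intervals do not affect the upper limit.
\end{proof}

\subsection{Edge boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\A$ be the deterministic family of all connected lists with $2d$ entries. Since each edge is linked to only $D$ others, there is a finite $\kappa=\kappa(d)$ such that each edge lies in at most $\kappa$ of these lists. For $A\in\A$, the variable $Y_A$ has the law of $Y$. Hence \eqref{eq:hyp} holds with $\psi(t)=\E[Y\wedge t]$, which is nondecreasing, and is positive because $\prob(t_e=0)<1$.

Let $e\in\bd B(s)$. By Lemma~\ref{lem:parity}(i), its component in $\bd B(s)$ has at least $2d$ edges. Starting from $e$ and adding one edge of this component at a time, each linked to an earlier one, we obtain a list in $\A$ that begins with $e$ and lies in $\bd B(s)$. Different edges give different lists, so $\#\bd B(s)\leq N(s)$. Proposition~\ref{prop:lists} completes the proof.
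\end{proof}

\subsection{Edge exterior boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $\alpha>0$ so large that $q=\prob(t_e>\alpha)$ satisfies $q\leq(2D)^{-2}$ and $1-q>p_c$. Call an edge light if $t_e\leq\alpha$, and heavy otherwise. A \emph{chain} is a list $(e_0,\ldots,e_n)$, $n\geq0$, in which consecutive entries are linked. Let $\A$ be the family of chains in which $e_0,\ldots,e_{n-1}$ are heavy and $e_n$ is light. This family is local.

A chain $A$ with $n+1$ entries has $m_A(t)\leq\alpha q^n$, and a given edge lies in at most $(n+1)D^n$ such chains. Therefore
\[
\sum_{A\ni e}\sqrt{m_A(t)}\leq\sqrt{\alpha}\sum_{n\geq0}(n+1)(D\sqrt q)^n\leq\sqrt{\alpha}\sum_{n\geq0}(n+1)2^{-n}=4\sqrt\alpha,
\]
and \eqref{eq:hyp} holds with $\psi\equiv1$ and $\kappa=4\sqrt\alpha$.

By Theorem~\ref{thm:pc}, almost surely there is an infinite self-avoiding path $\gamma$ of light edges. Let $v$ be its first vertex, and take $s\geq T(0,v)$ and $e\in\ext B(s)$. By Lemma~\ref{lem:parity}(ii), the component $K$ of $e$ in $\bd B(s)$ equals $\bd W$ for a finite set $W\supseteq B(s)$. The path $\gamma$ starts in $W$ and must leave it, so $K$ contains a light edge. A shortest chain in $K$ from $e$ to a light edge belongs to $\A$ and begins with $e$. Thus $\#\ext B(s)\leq N(s)$ for all $s\geq T(0,v)$, and Proposition~\ref{prop:lists} completes the proof.
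\end{proof}

\begin{rem}
The proof of (a) gives a better bound if holes consisting of one vertex are ignored. Suppose that $B(s)\neq\{0\}$, and consider an edge of $\bd B(s)$ that does not border such a hole. Each of its endpoints has a neighbor on the same side of $\bd B(s)$, so the set $W$ associated with its component contains two adjacent vertices. These two vertices emit $4d-2$ edge-disjoint half-lines, so the component has at least $4d-2$ edges. Using lists of that length, we find that the number of such edges satisfies (a) with $Y$ replaced by the minimum of $4d-2$ independent weights.
\end{rem}

\section{Open questions}

Like the original argument, ours controls the boundary only through its time integral, so it cannot exclude short bursts of roughness. In particular, it does not settle the following problem from \cite[Section~4]{DHL}.

\begin{question}
Is there a constant $a$ for which, almost surely, neither boundary has arbitrarily large $a$-rough times?
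\end{question}

\end{document}
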